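# Sharp orders of integration by parts for locally smooth laws and for jump times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the integration by parts formula of Bally, Bavouzet and Messaoud to all orders, under a nondegeneracy condition that involves no auxiliary weights. For jump equations, $2k+1$ jump times give a formula of order $k$, and $2k$ in general do not. With infinitely many jumps we obtain every order $k<\kappa t$, where $\kappa$ is the logarithmic intensity of the small jumps. This rate is optimal. It sharpens results of Kulik and of Bally and Clément, and for additive noise it needs no finite variation assumption.

## 1. Known results

Let $N$ be a Poisson measure with σ-finite intensity $dt\,\mu(da)$, and consider
$$dX_t=g(t,X_t)\,dt+\int_E c(t,a,X_{t-})\,N(dt,da),\qquad X_0=x. \tag{1}$$
The effect of moving a jump in time is measured by
$$q(t,a,x)=\partial_tc+(\nabla c)\,g+g(t,x)-g(t,x+c(t,a,x)).$$

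**Finitely many variables.** Let $F$ and $G$ be smooth functions of variables with piecewise smooth conditional densities. Bally, Bavouzet and Messaoud [1, Theorem 2.2] prove $\mathbb E[\partial_i\phi(F)G]=\mathbb E[\phi(F)H_i]$. They use weights $\pi_l$ that vanish at the singular points, and assume
$$\pi_l(\det\gamma_F)^2+|\pi_l'|\det\gamma_F+\pi_l|\pi_l'|(\det\gamma_F)^2\in L^{1+\eta}\quad\text{for all }l, \tag{2}$$
where $\gamma_F$ is the inverse of the weighted Malliavin matrix $\sigma_F$. For (1) they deduce a first order formula from $n\ge4$ jump times, and they leave $n=2,3$ open.

Bally and Clément [2] obtain all orders when $\det\gamma_F$ has all moments, which excludes finitely many uniform variables. In [3] they obtain higher order inequalities by keeping the border terms.

**Infinitely many jumps.** Kulik [4] considers
$$dX_t=b(X_t)\,dt+dL_t\quad\text{in }\mathbb R^d, \tag{3}$$
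where the Lévy measure $\Pi$ of $L$ may be singular. He introduces the index
$$\rho=\lim_{\varrho\downarrow0}\ \liminf_{\varepsilon\downarrow0}\ \inf_{|w|=1}\frac1{\log(1/\varepsilon)}\int_{|\langle u,w\rangle|\ge\varrho|u|}\Big(1\wedge\frac{|\langle u,w\rangle|}{\varepsilon}\Big)^2\Pi(du).$$
Suppose that $\nabla b$ is uniformly invertible and that $L$ has finite variation and all moments. His Theorem 1.3 gives a density with $k$ bounded derivatives when
$$\rho t>\tfrac{4e}{e-1}\,(kd+d^2+2d-2).$$
(For $d=1$ his discussion quotes $\frac{2e}{e-1}(k+1)$.) He expects that finite variation can be removed. For linear drift and $d=1$, Bodnarchuk and Kulik [5] show without it that $\rho=\infty$ characterizes smoothness at all times.

For (1) with $d=1$, $|q|\ge\underline q(a)>0$ and $\mu(E)=\infty$, Bally and Clément [3] use
$$\theta=\limsup_n\frac1{\mu(E_n)}\log\int_{E_n}\frac{d\mu}{\underline q},$$
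where $E_n\uparrow E$ and the finite masses $\mu(E_n)$ have bounded increments. (They write $\liminf$, but their proof uses the bound for all large $n$.) They state that the density is $C^k$ when $t>16\theta(k+2)(k+1)^2$.

These are the best results I know for these questions.

## 2. New results

### 2.1. The abstract formula

Fix $k\ge1$ and finitely many functions $\psi_j\in C^k(\mathbb R^n)$. Let $O$ be a union of components of $\{v:\psi_j(v)\ne0\text{ for all }j\}$. Let $V$ have a density $p$ that is positive and $C^k$ on $O$ and zero elsewhere. Let $F\in C^{k+1}(O;\mathbb R^d)$ and $G\in C^k(O)$. Inside expectations, functions are evaluated at $V$.

Let the function $K\ge1$ bound the derivatives of $F$ of orders $0,\dots,k+1$, of $G$ of orders $0,\dots,k$, and of $\log p$ and the $\psi_j$ of orders $1,\dots,k$. Assume that $K(V)$ has all moments.

For $B\subset\{1,\dots,n\}$ with $|B|=d$, let $m_B=\det(\partial_iF)_{i\in B}$. Put
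$$r_i=\min\big(1,\ |\psi_j|:\partial_i\psi_j\not\equiv0\big),\qquad r_B=\min_{i\in B}r_i,\qquad D_B=1\wedge|m_B|,$$
$$\Lambda_B=D_B\,(D_B\wedge r_B),\qquad \Lambda=\max_B\Lambda_B .$$

**Theorem 1.** Suppose $\mathbb E\Lambda^{-k-\eta}<\infty$ for some $\eta>0$. For $|\alpha|\le k$ there are explicit weights with $|H_\alpha|\le CK^C\Lambda^{-|\alpha|}$ such that
$$\mathbb E[\partial^\alpha\phi(F)\,G]=\mathbb E[\phi(F)H_\alpha]$$
for all $\phi\in C^k$ whose derivatives have polynomial growth. The constant $C$ depends only on $n,d,k$ and the number of functions $\psi_j$.

We assume a piecewise smooth joint density, whereas [1] assumes only conditional densities. In our setting, (2) implies the hypothesis for $k=1$ whenever the weights are bounded and satisfy $\pi_i\le Cr_i(\pi_i+|\pi_i'|)$. This includes the power weights on fixed intervals used in [1].

The converse fails. For $F=|V|^2$ with $V$ standard Gaussian and $\pi_i=1$, condition (2) needs $n\ge5$, while Theorem 1 needs $n\ge3$.

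**Theorem 2.** In (1), let $d=1$ and $0<\mu(E)<\infty$, and let $J_t$ count the jumps. Let $c$ and $g$ be $C^{k+1}$ in $(t,x)$, with linear growth and bounded derivatives of orders $1,\dots,k+1$, uniformly in $a$. Assume, as in [1], that $|q|$ and $|1+\partial_xc|$ are bounded away from zero.

If $n\ge2k+1$, there are weights $H,H'$, in $L^p$ for all $1\le p<\lceil n/2\rceil/k$, such that for $\phi\in C_b^k$
$$\mathbb E[\phi^{(k)}(X_t)1_{J_t=n}]=\mathbb E[\phi(X_t)H],\qquad \partial_x^k\,\mathbb E[\phi(X_t)1_{J_t=n}]=\mathbb E[\phi(X_t)H'].$$
Neither the range of $n$ nor the range of $p$ can be enlarged.

In particular, a first order formula holds for $n=3$ and can fail for $n=2$. It has finite variance for $n\ge5$.

### 2.2. Infinitely many jumps

We work in $\mathbb R^d$, on a time interval $[0,T]$, in one of two settings.

**(A)** In equation (1):

- $g$ and $c$ are smooth in $(t,x)$, with $|g|\le C(1+|x|)$ and $|c|\le\bar c(a)(1+|x|)$.
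- Their derivatives of order $j\ge1$ are bounded by $C_j$ and $C_j\bar c(a)$ respectively, and $(I+\nabla c)^{-1}$ is bounded.
- $\bar c$ is bounded, and $\int\bar c^{\,\beta}d\mu<\infty$ for some $\beta\in[1/2,1)$.

Let $\kappa$ be the supremum of the numbers $\kappa'$ with the following property. There are $\vartheta\in[0,1]$ and $\delta>0$ such that, for all small $\varepsilon$,
$$\inf_{t,\,x,\,|v|=1}\mu\Big\{a:\ |\langle v,q(t,a,x)\rangle|\ge\delta\max\big(|q(t,a,x)|,\ \varepsilon^{1-\beta\vartheta},\ \varepsilon^{(1-\beta)\vartheta}\bar c(a)\big)\Big\}\ge\kappa'\log\frac1\varepsilon. \tag{4}$$

**(B)** In equation (3), $b$ is smooth with bounded derivatives of all orders $\ge1$, and $(\nabla b)^{-1}$ is bounded. The noise $L$ is any Lévy process with all moments, possibly of infinite variation. Put $\kappa=\rho$.

**Theorem 3.** In either setting, let $0<\kappa\le\infty$ and $0<t\le T$. Then $X_t$ has a density $p_t$, which belongs to the Besov space $B^\gamma_{1,\infty}$ for every $\gamma<\kappa t$. Moreover:

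1. If $|\alpha|<\kappa t$, there is $H_\alpha\in L^1$ with $\mathbb E[\partial^\alpha\phi(X_t)]=\mathbb E[\phi(X_t)H_\alpha]$ for all $\phi\in C_b^{|\alpha|}$.
2. If $|\alpha|<\kappa t$, then $|\partial_x^\alpha\mathbb E\phi(X_t)|\le C(1+|x|)^C\|\phi\|_\infty$ for all bounded Borel $\phi$.
3. If $k+d<\kappa t$, then $p_t\in C_b^k$.

Thus Kulik's threshold becomes $\rho t>k+d$, and finite variation is not needed. We do not treat the more degenerate drifts that he also considers.

**Corollary 4.** In setting (A), let $d=1$, $\mu(E)=\infty$ and $|q|\ge\underline q(a)>0$. The density is $C_b^k$ for $t>\theta(k+1)/(1-\beta)$. If $\underline q\ge\mathrm{const}\cdot\bar c$, it is $C^k_b$ for $t>\theta(k+1)$.

*Proof.* Let $\kappa_0=\liminf_{\varepsilon\to0}\mu\{\underline q\ge\varepsilon\}/\log(1/\varepsilon)$. Taking $\vartheta=1$ in (4) gives $\kappa\ge(1-\beta)\kappa_0$. In the second case, $\vartheta=0$ gives $\kappa\ge\kappa_0$.

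For $\theta'>\theta$ and small $\varepsilon$, take the largest $n$ with $\theta'\mu(E_n)\le\log(1/\varepsilon)$. Markov's inequality gives $\mu(E_n\cap\{\underline q<\varepsilon\})\le\varepsilon e^{\theta'\mu(E_n)}\le1$. Hence $\kappa_0\ge1/\theta$. ∎

In both examples of [3] with $\mu=\sum_j j^{-1}\delta_{1/j}$, the waiting time $16(k+2)(k+1)^2$ becomes $k+1$.

**Proposition 5 (sharpness).**

(a) In (B), let $d=1$ and $b(x)=x$, and let $L$ have no Gaussian part. Whatever $\Pi$ is, conclusion 1 fails for $|\alpha|>\rho t$.

(b) In (B), let $L$ be the sum of its jumps, which lie in $[0,\infty)^d$. In polar coordinates, let $\Pi$ be the product of an angular probability that charges no hyperplane through $0$ and a radial measure with tail $\sim\kappa_1\log(1/\varepsilon)$. Let $b$ be any drift allowed in (B) if $d=1$, and $b(x)=x$ if $d>1$. Then $\rho=\kappa_1$, and $p_t\notin C^k$ when $k+d>\rho t$.

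(c) The condition $\beta<1$ in Corollary 4 cannot be dropped. There is an equation satisfying all the other assumptions, with $\int\bar c\,d\mu<\infty$ and $\theta=0$, for which no $X_t$ has a locally bounded density.

The example in (c) satisfies hypotheses H1–H3 of the arXiv version of [3]. So the density theorem there also needs an additional assumption.

**Method and credit.** Moving jump times goes back to Carlen and Pardoux [6], and moving a single jump is used in [3, 7]. Freezing coefficients on a short interval is an idea of Fournier and Printems [8]. Fournier [9] iterates a one-jump smoothing estimate based on the amplitudes. The new step here is a contraction estimate at frequency $\lambda$ over times of order $1/\log\lambda$. It uses only one integration by parts, and it can be iterated with no loss in the exponent.

## 3. Proofs of Theorems 1 and 2

In this section $A\lesssim A'$ means $A\le CK^CA'$.

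### Proof of Theorem 1

*The vector fields.* Write $j\sim B$ if $\partial_i\psi_j\not\equiv0$ for some $i\in B$. Put
$$A_B=(1+m_B^{-2})\Big(1+m_B^{-2}+\sum_{j\sim B}\psi_j^{-2}\Big),\qquad w_B=A_B^{-k},\qquad W=\sum_Bw_B .$$
Up to constants, $w_B$ is comparable to $\Lambda_B^{2k}$ and $W$ to $\Lambda^{2k}$.

Let $e$ be a coordinate vector of $\mathbb R^d$. Where $m_B\neq0$, let $Y_B$ be the vector supported on the coordinates in $B$ with $\nabla F\,Y_B=e$. By Cramer's rule, $w_B$ and $w_BY_B$ are $m_B^{4k-1}$ times $C^k$ functions. So they extend to $C^k$ functions on $O$, whose derivatives up to order $k$ vanish where $m_B=0$. On $\{\Lambda>0\}$ define
$$U_e=W^{-1}\sum_Bw_BY_B,\qquad\text{so that}\qquad \nabla F\,U_e=e .$$

*Derivative bounds.* Put $h_i=\Lambda^{1/2}\wedge r_i$, and $t_B=\Lambda/\Lambda_B\ge1$ where $m_B\ne0$. Since $(D_B\wedge r_B)^2\le\Lambda_B\le D_B^2$,
$$D_B^{-1}\le t_B/h_i\quad\text{for all }i,\qquad D_B^{-1}=\frac{D_B\wedge r_B}{\Lambda_B}\le\frac{t_Bh_i}{\Lambda}\quad\text{for }i\in B .$$
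Differentiating a negative power of $m_B$ in $v_i$ costs a factor $\lesssim D_B^{-1}\le t_B/h_i$. Differentiating a negative power of $\psi_j$ in $v_i$ either gives zero or costs a factor $\lesssim 1/r_i\le1/h_i$. With $h^\nu=\prod_i h_i^{\nu_i}$, the chain rule gives, for $|\nu|\le k$,
$$|\partial^\nu w_B|\lesssim w_B\,t_B^{|\nu|}h^{-\nu},\qquad |\partial^\nu Y_B^i|\lesssim t_B^{|\nu|+1}\Lambda^{-1}h_i\,h^{-\nu}.$$
Now $w_B\lesssim Wt_B^{-2k}$ and $2k\ge k+1$. Therefore
$$|\partial^\nu W|\lesssim Wh^{-\nu},\qquad|\partial^\nu U_e^i|\lesssim\Lambda^{-1}h_i\,h^{-\nu}. \tag{5}$$

Set $\delta_eZ=-p^{-1}\operatorname{div}(pZU_e)$. Suppose $j<k$ and $|\partial^\nu Z|\lesssim\Lambda^{-j}h^{-\nu}$ for $|\nu|\le k-j$. Then (5) and $h_i\le1$ give
$$|\partial^\nu\delta_eZ|\lesssim\Lambda^{-j-1}h^{-\nu}\qquad\text{for }|\nu|\le k-j-1 .$$
For $\partial^\alpha=\partial_{e_1}\cdots\partial_{e_j}$, the weight $H_\alpha=\delta_{e_j}\cdots\delta_{e_1}G$ therefore has the stated bound.

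*There are no border terms.* Take $Z$ as above. Let $\chi$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. On $O$ put
$$\zeta_\varepsilon=(1-\chi(\varepsilon|v|))\,\chi(W/\varepsilon)\prod_l\chi(|\psi_l|/\varepsilon).$$
This function has compact support in $O\cap\{\Lambda>0\}$. Integrating $\operatorname{div}(\zeta_\varepsilon\phi(F)pZU_e)$ gives
$$\mathbb E[\zeta_\varepsilon\partial_e\phi(F)Z]=\mathbb E[\zeta_\varepsilon\phi(F)\delta_eZ]-\mathbb E[\phi(F)Z\,U_e\cdot\nabla\zeta_\varepsilon].$$

By (5), $|U_e\cdot\nabla W|\lesssim W/\Lambda$ and $|U_e\cdot\nabla\psi_l|\lesssim|\psi_l|/\Lambda$. Hence $|U_e\cdot\nabla\zeta_\varepsilon|\lesssim1/\Lambda$, uniformly for $\varepsilon\le1$. All three integrands are thus bounded by $CK^C\Lambda^{-k}$, which is integrable by Hölder's inequality.

Near each point of $O\cap\{\Lambda>0\}$ we have $\zeta_\varepsilon=1$ for small $\varepsilon$. Dominated convergence gives $\mathbb E[\partial_e\phi(F)Z]=\mathbb E[\phi(F)\delta_eZ]$. Iterating proves the theorem. ∎

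**Comparison with (2).** By the Cauchy–Binet formula, $\det\sigma_F=\sum_Bm_B^2\prod_{i\in B}\pi_i$. Choose $B$ giving the largest term, and $l\in B$ with $r_l=r_B$. For the weights described after Theorem 1,
$$\det\sigma_F\lesssim\pi_lD_B^2\lesssim(\pi_l+|\pi_l'|)\,r_BD_B^2\le(\pi_l+|\pi_l'|)\Lambda .$$
So $\Lambda^{-1}\lesssim\sum_l(\pi_l+|\pi_l'|)\det\gamma_F$, and (2) gives $\Lambda^{-1}\in L^{1+\eta'}$ for some $\eta'>0$.

### Proof of Theorem 2

Condition on $J_t=n$ and on the marks. The times $T_1<\dots<T_n$ are then uniform on a simplex. Take the $\psi_j$ to be the $n+1$ gaps $T_{j+1}-T_j$, where $T_0=0$ and $T_{n+1}=t$.

The variable $X_t$ is a finite composition of flows and jump maps. It is therefore $C^{k+1}$ in $x$ and the times, with bounds that are uniform in the marks and locally uniform in $x$. By [1, Corollary 3.2], all the $|\partial X_t/\partial T_i|$ are bounded below by a positive constant. Hence $\Lambda\ge C^{-1}\max_ir_i$.

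Put $m=\lceil n/2\rceil$. If $\Lambda<\varepsilon$ with $\varepsilon$ small, every pair of consecutive gaps contains a gap shorter than $C\varepsilon$. There are $m$ disjoint such pairs, so at least $m$ gaps are that short. Any $m$ gaps have a bounded joint density, so
$$\mathbb P(\Lambda<\varepsilon)\le C\varepsilon^m .$$
The condition $n\ge2k+1$ means $m>k$. Theorem 1 then applies and gives $H\in L^p$ for $pk<m$.

For $H'$, write $\partial_x^k[\phi(X_t)]=\sum_{j=1}^k\phi^{(j)}(X_t)G_j$. Here $G_j$ is a polynomial in the $x$-derivatives of $X_t$ of order at most $k-j+1$, so it is $C^j$ in the times. Apply Theorem 1 at order $j$ to each term.

For sharpness take $t=1$, $x=0$, $g=0$ and $c(s,a,y)=s-2y$. Then $q=1$ and $1+\partial_xc=-1$. Given $J_1=n$, the variable $X_1=T_n-T_{n-1}+T_{n-2}-\cdots$ is a sum of $m$ gaps. Its density is $f(y)=Cy^{m-1}(1-y)^{n-m}1_{(0,1)}(y)$.

If a weight $H\in L^p$ exists, with $p\ge1$, the distribution $f^{(k)}$ equals $uf$ for some $u\in L^p(f\,dy)$. Since $f^{(m-1)}$ jumps at $0$, this forces $k<m$. Then $|u(y)|\sim Cy^{-k}$ at $0$, which forces $pk<m$. The same holds for $H'$, because $\partial_xX_1=(-1)^n$. ∎

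## 4. Preliminaries for Theorem 3

Write $X_t^{s,x}$ for the solution started from $x$ at time $s$, and $P_{s,t}f(x)=\mathbb Ef(X_t^{s,x})$. The norm $\|\cdot\|$ is the supremum norm. We use three standard facts.

- **(F1)** $\mathbb E\sup_t|X^{s,x}_t|^p\le C_p(1+|x|)^p$ for all $p\ge1$.
- **(F2)** The map $x\mapsto X_t^{s,x}$ is smooth. Its derivatives of order $\ge1$ and its inverse Jacobian have all moments, uniformly in $s,t,x$.
- **(F3)** $\mathbb E|\nabla X_t^{s,x}-I|\le C(t-s)$.

In (B) these follow from Gronwall's lemma for the ordinary differential equation solved by $X-L$.

In (A), let $S$ be the sum of $\bar c(a_i)$ over the jumps in $(s,t]$. Gronwall's lemma gives, pathwise,
$$\frac{|X^{s,x}_t-x|}{1+|x|}+|\nabla X_t^{s,x}-I|\le e^{C(t-s+S)}-1. \tag{6}$$
It also bounds the higher derivatives and the inverse Jacobian by $Ce^{CS}$, with $C$ depending on the order. These bounds hold first for finite subsets of the jumps, and the corresponding solutions converge to $X$. Finally, $\mathbb Ee^{CS}=\exp\big((t-s)\int(e^{C\bar c}-1)\,d\mu\big)<\infty$.

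Let $\Delta_j$, $j\ge0$, be Littlewood–Paley blocks with even kernels; see [10, Chapter 2]. Their spectra lie in $\mathcal A_0=\{|\xi|\le2\}$ and $\mathcal A_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. Fix a smooth function $0\le\chi\le1$ equal to $1$ on the unit ball and supported in the ball of radius $2$.

**Lemma 6.** Let $Q=\chi(\cdot/R)P_{s,t}$ with $R\ge1$. If $f$ is bounded with spectrum in $\mathcal A_j$, then for all $l$ and $n$,
$$\|\Delta_lQf\|\le C_n2^{-n|j-l|}\|f\|.$$

*Proof.* The case $l=j$ is trivial. For $l>j$, Bernstein's inequalities and (F2) give
$$\|\Delta_lQf\|\le C2^{-ln}\|\nabla^nQf\|\le C2^{(j-l)n}\|f\|.$$

For $l<j$, write $f=\sum_{|\alpha|=n}\partial^\alpha f_\alpha$ with $\|f_\alpha\|\le C2^{-jn}\|f\|$. By the chain rule,
$$(\partial^\alpha f_\alpha)(X)=\sum_{|\nu|\le n}a_{\alpha\nu}\,\partial_x^\nu[f_\alpha(X)],$$
where the $a_{\alpha\nu}$ are polynomials in the inverse Jacobian and the derivatives of $X$. Integrate by parts in the convolution that defines $\Delta_l$. By (F2) this costs at most $C2^{ln}$. ∎

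The next lemma is an integration by parts that tolerates small discontinuities.

**Lemma 7.** Let $F$ be a piecewise Lipschitz curve on an interval of length $\ell$, and let $q_0\ne0$. Suppose that $|F'-q_0|\le\epsilon|q_0|$ almost everywhere, and that the jumps of $F$ have total size at most $\epsilon\ell|q_0|$. Then, for $w=q_0/|q_0|$ and $\Psi\in C_b^1$,
$$\Big|\frac1\ell\int\partial_w\Psi(F(\tau))\,d\tau\Big|\le\frac{2\|\Psi\|}{\ell|q_0|}+2\epsilon\|\nabla\Psi\|.$$

*Proof.* The integral $\int\nabla\Psi(F)\cdot F'$ is the total increment of $\Psi(F)$ minus its jumps. Its modulus is at most $2\|\Psi\|+\epsilon\ell|q_0|\|\nabla\Psi\|$. Replacing $F'$ by $q_0$ changes it by at most $\epsilon\ell|q_0|\|\nabla\Psi\|$. ∎

## 5. The one-step estimate

**Proposition 8.** Let $0<\kappa'<\kappa$. There are $\eta>0$ and $C_0$ such that
$$|P_{s,s+h}f(x)|\le C_0\big(\lambda^{-\kappa'h}+h+\lambda^{-\eta}\big)\|f\|$$
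whenever $\lambda\ge2$, $|x|\le\lambda^\eta$, $0\le s<s+h\le T$, and $f$ is bounded with spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$.

*Proof.* By enlarging $C_0$, we may assume that $\lambda$ is large and $h$ is small. Choose $\kappa''\in(\kappa',\kappa)$ and $\sigma\in(0,1/10)$ with $\kappa''(1-3\sigma)>\kappa'$. Put $M=\kappa'\log\lambda$.

- In (A), take $\vartheta$ and $\delta$ from (4) for $\kappa''$. Set $\varepsilon=\lambda^{-1+2\sigma}$, $\ell=\varepsilon^{\beta\vartheta}\lambda^{-\sigma}$ and $\eta=\sigma(1/\beta-1)/5$.
- In (B), set $\ell=\lambda^{-\sigma}$ and $\eta=\sigma/5$. The constant $\delta$ is fixed in Step 4 and depends only on $b$, $\Pi$ and $\kappa''$.

In both cases $\ell\le\lambda^{-\sigma}\le\lambda^{-5\eta}$.

**Step 1: primitives.** Fix a small constant $\delta'\le\delta/4$. A smooth angular partition of unity costs only a constant factor. So we may assume that $\|f\|\le1$ and that the spectrum of $f$ lies in
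$$\Gamma=\big\{\lambda/2\le|\xi|\le2\lambda,\ \big|\xi/|\xi|-v\big|\le\delta'\big\}$$
for a unit vector $v$.

Let $w$ be a unit vector with $|\langle v,w\rangle|\ge\delta$. Apply to $f$ the multiplier $1/(i\langle w,\xi\rangle)$, smoothly cut off around $\Gamma$ at scale $\lambda$. This gives $\Psi_w$ with $\partial_w\Psi_w=f$, $\|\Psi_w\|\le C/\lambda$ and $\|\nabla\Psi_w\|\le C$.

For $r\in[s,s+h]$ put $u_r=P_{r,s+h}f$ and $\Psi_{w,r}=P_{r,s+h}\Psi_w$. By (F2) and (F3),
$$\|\Psi_{w,r}\|\le C/\lambda,\qquad\|\nabla\Psi_{w,r}\|\le C,\qquad\|u_r-\partial_w\Psi_{w,r}\|\le Ch. \tag{7}$$

**Step 2: reduction to an interval of length $\ell$.** Put $p_0=\ell Me^{-\ell M}$ and $e_*=C(h+\lambda^{-\eta})$, with $C$ large. Steps 3 and 4 prove the following.

> **Claim.** Let $[r,r+\ell]\subset[s,s+h]$ and $|y|\le\lambda^{2\eta}$. On a possibly enlarged probability space there is an event $A$ of probability $p_0$ with $\big|\mathbb E[u_{r+\ell}(X^{r,y}_{r+\ell})\mid A]\big|\le e_*$.

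Assume the Claim. Let $s_i=s+i\ell$ for $0\le i\le m=\lfloor h/\ell\rfloor$. Let $\omega_i(y)$ be the probability that $|X^{s_i,y}_{s_j}|>\lambda^{2\eta}$ for some $j$ with $i\le j\le m$. We show by backward induction that
$$|u_{s_i}(y)|\le(1-p_0)^{m-i}+e_*+\omega_i(y).$$
This is trivial if $i=m$ or $|y|>\lambda^{2\eta}$. Otherwise use the Markov property, the Claim on $A$, and the induction hypothesis on $A^c$. They give
$$|u_{s_i}(y)|\le p_0e_*+(1-p_0)\big((1-p_0)^{m-i-1}+e_*\big)+\omega_i(y),$$
which is the required bound.

For large $\lambda$ we have $p_0m\ge hM-1$, so $(1-p_0)^m\le e\lambda^{-\kappa'h}$. Also $\omega_0(x)\le C\lambda^{-\eta}$ by (F1). The proposition follows.

**Step 3: the Claim in setting (A).** Consider the set of marks in (4) at $(r,y,v)$. Its measure is at least $M$. Choose a measure $\mu'\le\mu$ of total mass $M$ carried by this set. Write $N=N'+N''$, with independent Poisson measures of intensities $dt\,\mu'$ and $dt\,(\mu-\mu')$.

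Let $A$ be the event that $N'$ has exactly one point $(\tau,a)$ in $(r,r+\ell]$. Given $A$, the time $\tau$ is uniform and independent of $(a,N'')$.

Put $q_0=q(r,a,y)$ and $z=\ell^{1/\beta-1}$, so that $\ell\le z\le\lambda^{-5\eta}$. The choice of marks gives
$$|\langle v,q_0\rangle|\ge\delta|q_0|,\qquad\lambda\ell|q_0|\ge\delta\lambda^\sigma,\qquad\bar c(a)\,z\le\delta^{-1}\lambda^{-5\eta}|q_0|. \tag{8}$$

Let $S=\sum\bar c(a_i)$, summed over the points $(t_i,a_i)$ of $N''$ in the interval. Then $\mathbb ES^\beta\le\ell\int\bar c^{\,\beta}d\mu$. Since $\beta\ge1/2$, outside an event of probability $C\lambda^{-\eta}$ we have
$$S\le\ell z\lambda^{2\eta}\le\ell .$$
Fix $a$ and such a configuration, and suppose first that it is finite.

Let $Y$ be the solution from $(r,y)$ driven by $N''$ alone. Let $F(\tau)$ be the value at time $r+\ell$ when the jump $(\tau,a)$ is added. Between the times $t_i$,
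$$F'(\tau)=\Theta(\tau)\,q(\tau,a,Y_\tau),$$
where $\Theta(\tau)$ is the Jacobian of the flow after the added jump. By (6), $\Theta=I+O(\ell)$ and $|Y_\tau-y|\le C\lambda^{2\eta}\ell$. In this region $q$ is Lipschitz in $(t,x)$ with constant $C\bar c(a)\lambda^{2\eta}$. So (8) gives
$$|F'-q_0|\le C\ell|q_0|+C\bar c(a)\lambda^{4\eta}\ell\le C\lambda^{-\eta}|q_0| .$$

When $\tau$ crosses $t_i$, two jumps change order. Write $c_a=c(t_i,a,\cdot)$ and $y'=Y_{t_i-}$. The two resulting positions differ by
$$\big[c_{a_i}(y'+c_a(y'))-c_{a_i}(y')\big]-\big[c_a(y'+c_{a_i}(y'))-c_a(y')\big].$$
This has size at most $C\bar c(a)\bar c(a_i)\lambda^{2\eta}$, and the subsequent flow is $C$-Lipschitz. So the jumps of $F$ have total size at most
$$C\bar c(a)\lambda^{2\eta}S\le C\lambda^{-\eta}\ell|q_0| .$$

Apply Lemma 7 to $\Psi_{w,r+\ell}$ with $w=q_0/|q_0|$. By (7) and (8),
$$\Big|\frac1\ell\int_r^{r+\ell}u_{r+\ell}(F(\tau))\,d\tau\Big|\le C(h+\lambda^{-\eta}). \tag{9}$$
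For an infinite configuration, apply (9) to finite subsets and pass to the limit. Averaging over $a$ and $N''$ proves the Claim.

**Step 4: the Claim in setting (B).** Choose $\varrho>0$ for which the $\liminf$ in the definition of $\rho$ exceeds $\kappa''$. Let $w_0$ be the unit vector in the direction of $\nabla b(y)^{\mathsf T}v$, and let $\mathcal C=\{u:|\langle u,w_0\rangle|\ge\varrho|u|\}$. There is $c_1>0$, independent of $y$ and $v$, with
$$|\langle v,\nabla b(y)u\rangle|\ge c_1|u|\qquad\text{for }u\in\mathcal C. \tag{10}$$
Here $q(u,y)=b(y)-b(y+u)=-\nabla b(y)u+O(|u|^2)$. So there are constants $r_0,\delta>0$ such that
$$|\langle v,q(u,y)\rangle|\ge\delta\max(|q(u,y)|,|u|)\qquad\text{for }u\in\mathcal C,\ |u|\le r_0 .$$
We also require $\delta'\|\nabla b\|\le c_1/4$. Let $\mathcal G=\{u\in\mathcal C:\lambda^{-1+2\sigma}\le|u|\le r_0\}$.

In each of the two cases below we write $L=Z+L''$ with independent summands. The process $Z$ starts from zero, varies only on $[r,r+\ell]$, and satisfies $\mathbb E\sup|Z|^2\le C\ell$. The increments of $L''$ on this interval then satisfy the same bound. Let $Y$ be the solution from $(r,y)$ driven by $L''$. By the inequalities of Chebyshev and Gronwall, outside an event of probability $C\lambda^{-\eta}$,
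$$\sup_{r\le\tau\le r+\ell}|Y_\tau-y|\le C\lambda^{-\eta}. \tag{11}$$

*Case 1: $\Pi(\mathcal G)\ge M$.* Let $Z$ be compound Poisson, with a Lévy measure $\Pi'\le\Pi$ of mass $M$ carried by $\mathcal G$. Let $A$ be the event that it has exactly one jump $(\tau,u)$.

Given $u$ and $L''$, the endpoint $F(\tau)$ is Lipschitz in $\tau$. The ordinary differential equation for $X-L''$ gives $F'(\tau)=\Theta(\tau)q(u,Y_\tau)$ at continuity points of $L''$, with $\Theta=I+O(\ell)$.

Put $q_0=q(u,y)$. Since $q(u,\cdot)$ is $C|u|$-Lipschitz, (11) gives $|F'-q_0|\le C\lambda^{-\eta}|q_0|$. Also $\lambda\ell|q_0|\ge\delta\lambda^\sigma$. Lemma 7 gives (9), and the Claim follows.

*Case 2: $\Pi(\mathcal G)<M$.* We show that $|u_r(y)|\le e_*$. Any event $A$ of probability $p_0$ independent of $L$ will then do.

Put $\varepsilon=\lambda^{-1+3\sigma}$. By the choice of $\varrho$,
$$\int_{\mathcal C}(1\wedge|u|/\varepsilon)^2\,\Pi(du)\ge\kappa''(1-3\sigma)\log\lambda\ge M+\Pi(|u|>r_0)+1 .$$
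So there is a measure $\Pi'\le\Pi$, carried by $\mathcal C\cap\{|u|<\lambda^{-1+2\sigma}\}$, with $\int|u|^2\Pi'(du)=\varepsilon^2$. Let $Z$ be the compensated jump process with Lévy measure $\Pi'$ on $[r,r+\ell]$. Then $\mathbb E\sup|Z|^2\le4\ell\varepsilon^2$.

Let $\Theta$ solve $\Theta'(\tau)=-\Theta(\tau)\nabla b(Y_\tau)$ with $\Theta(s+h)=I$, and put $W=\int_r^{r+\ell}\Theta\,dZ$. Taylor's formula and Gronwall's lemma give
$$|X^{r,y}_{s+h}-Y_{s+h}-W|\le C\sup|Z|^2 .$$
Fix a Schwartz function $\zeta$ with $\zeta(0)=1$ and spectrum in the unit ball. Since $\|\nabla f\|\le C\lambda$ and $\mathbb E|W|\le C\varepsilon$,
$$u_r(y)=\mathbb E\big[f(Y_{s+h}+W)\,\zeta(W)\big]+O(\lambda\ell\varepsilon^2+\varepsilon). \tag{12}$$
The error is $O(\lambda^{-1/2})$.

Condition on a path of $L''$ for which (11) holds. We estimate the characteristic function of $W$, as [5] does for linear drift. Let $\xi$ be within distance $1$ of $\Gamma$, let $u\in\mathcal C$, and put $\varphi(\tau)=\langle\xi,\Theta(\tau)u\rangle$.

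On $[r,r+\ell]$ we have $\Theta'=-\nabla b(y)+O(h+\lambda^{-\eta})$. By (10), $\varphi'$ has constant sign and $C^{-1}\lambda|u|\le|\varphi'|\le C\lambda|u|$. For every interval $I$,
$$\int_I(1-\cos)\ge|I|-2\,\big|\sin(|I|/2)\big|\ge C^{-1}|I|(1\wedge|I|)^2 .$$
A change of variables therefore gives $\int_r^{r+\ell}(1-\cos\varphi)\,d\tau\ge C^{-1}\ell\,(1\wedge\lambda\ell|u|)^2$. On the support of $\Pi'$ we have $\lambda\ell|u|\le\lambda^\sigma$. Hence
$$-\log\big|\mathbb E[e^{i\langle\xi,W\rangle}\mid L'']\big|\ge C^{-1}\ell\,(\lambda\ell)^2\lambda^{-2\sigma}\varepsilon^2=C^{-1}\lambda^\sigma .$$

The Fourier transform of $f(Y_{s+h}+\cdot)\,\zeta$ is bounded by $\|\zeta\|_{L^1}$ and is supported within distance $1$ of $\Gamma$. By Fourier inversion, the conditional expectation of $f(Y_{s+h}+W)\zeta(W)$ is $O(\lambda^de^{-\lambda^\sigma/C})$. With (12), this gives $|u_r(y)|\le C\lambda^{-\eta}$. ∎

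## 6. Proof of Theorem 3

Fix $0<\gamma<\kappa t$. We prove that, for bounded $f$ with spectrum in $\mathcal A_{j_0}$ and $\lambda=2^{j_0}$,
$$|P_{0,t}f(x)|\le C(1+|x|)^C\lambda^{-\gamma}\|f\|. \tag{13}$$
It suffices to treat large $j_0$.

Choose $\kappa'<\kappa$ and $\epsilon\in(0,1/2)$ with $\kappa'(1-\epsilon)^2t>\gamma$. Choose an integer $n$ with $(n-1)\epsilon>\gamma$. Take $\eta$ and $C_0$ from Proposition 8. For a constant $D\ge1$ to be fixed later, put
$$m=\Big\lceil\frac{t\log\lambda}{D}\Big\rceil,\qquad h=\frac tm,\qquad R=\lambda^{\eta/3},\qquad Q_i=\chi(\cdot/R)\,P_{(i-1)h,\,ih}.$$
As $\lambda\to\infty$, we have $h\to0$ and $h\log\lambda\to D$. By the Markov property and (F1), for every $p$,
$$|P_{0,t}f(x)-Q_1\cdots Q_mf(x)|\le C_p(1+|x|)^pR^{-p}\|f\| .$$
It remains to bound $\|Q_1\cdots Q_mf\|$.

Call $j$ *central* if $|j-j_0|\le\epsilon j_0$. For central $j$ we have $2^j\ge\lambda^{1-\epsilon}$ and $2R\le2^{j\eta}$. If $u$ has spectrum in $\mathcal A_j$, Proposition 8 gives, for large $\lambda$,
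$$\|Q_iu\|\le2C_0e^{-\kappa'(1-\epsilon)D}\|u\| .$$
Take a weighted geometric mean of this bound and the bound of Lemma 6 with exponent $1$. For central $j$ and all $l$ we get
$$\|\Delta_lQ_iu\|\le Ce^{-\kappa'(1-\epsilon)^2D}\,2^{-\epsilon|j-l|}\|u\|, \tag{14}$$
with $C$ independent of $D$.

Now expand
$$Q_1\cdots Q_mf=\sum_{j_1,\dots,j_m}\Delta_{j_m}Q_1\,\Delta_{j_{m-1}}Q_2\cdots\Delta_{j_1}Q_mf .$$
The series converges absolutely in the supremum norm by Lemma 6. For sequences whose indices are all central, use (14) at each step. Every other sequence satisfies $\sum_i|j_i-j_{i-1}|\ge\epsilon j_0$, and for these we use Lemma 6 with exponent $n$. Summing the geometric series gives
$$\|Q_1\cdots Q_mf\|\le\Big(C_1^m\,e^{-\kappa'(1-\epsilon)^2Dm}+C_1^m\,\lambda^{-(n-1)\epsilon}\Big)\|f\|,$$
where $C_1\ge1$ does not depend on $D$.

We have $Dm\ge t\log\lambda$ and $C_1^m\le C_1\lambda^{t(\log C_1)/D}$. Both $\kappa'(1-\epsilon)^2t$ and $(n-1)\epsilon$ exceed $\gamma$. Choosing $D$ large therefore proves (13).

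Let $\nu$ be the law of $X_t$. By (13) and duality, $\|\Delta_j\nu\|_{L^1}\le C2^{-j\gamma}$. So $\nu$ has a density $p_t\in B^\gamma_{1,\infty}$. Bernstein's inequalities give
$$\|\partial^\alpha\Delta_jp_t\|_{L^1}\le C2^{j(|\alpha|-\gamma)},\qquad\|\partial^\alpha\Delta_jp_t\|_\infty\le C2^{j(|\alpha|+d-\gamma)} .$$
The second bound proves conclusion 3.

The first bound gives $p_t\in W^{k,1}$ for $k<\kappa t$. The weak derivatives of a Sobolev function vanish almost everywhere on its zero set. Hence $H_\alpha=(-1)^{|\alpha|}(\partial^\alpha p_t/p_t)(X_t)$ is integrable and satisfies conclusion 1.

For conclusion 2, let $\|\phi\|\le1$ and $v_j=P_{0,t}\Delta_j\phi$. Then $P_{0,t}\phi=\sum_jv_j$ pointwise, because $\sum_j\Delta_jp_t$ converges in $L^1$. By (F2), $\|v_j\|_{C^n}\le C_n2^{jn}$ for every $n$. Interpolating with (13) on the unit ball around $x$ gives
$$|\nabla^kv_j(x)|\le C(1+|x|)^C\,2^{j(k-\gamma(1-k/n))}.$$
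This is summable in $j$ if $k<\gamma$ and $n$ is large. ∎

## 7. Proof of Proposition 5

**(a)** We have $|\mathbb Ee^{i\xi X_t}|=e^{-\Xi(\xi)}$, where
$$\Xi(\xi)=\int_0^t\!\!\int\big(1-\cos(\xi e^su)\big)\,\Pi(du)\,ds\ge0 .$$
The triangular probability density on $[-\lambda,\lambda]$ has a nonnegative Fourier transform. The average of $\Xi$ against it is therefore at most $t\int(1\wedge\lambda e^t|u|)^2\Pi(du)$. Along a sequence $\lambda\to\infty$, this equals $(\rho t+o(1))\log\lambda$.

The triangular density gives mass $1-o(1)$ to $\{\lambda/\log\lambda\le|\xi|\le\lambda\}$. So $|\mathbb Ee^{i\xi X_t}|\ge|\xi|^{-\rho t-o(1)}$ along a sequence $|\xi|\to\infty$. A formula of order $k$ would give the upper bound $C|\xi|^{-k}$. Hence $k\le\rho t$.

**(b)** For $d=1$, compare [4, Proposition 2.4].

By compactness of the sphere, the angular measure of $\{|\langle u,w\rangle|\ge\varrho|u|\}$ tends to $1$ as $\varrho\to0$, uniformly in $w$. This gives $\rho\ge\kappa_1$. The reverse inequality follows from $\int(1\wedge|u|/\varepsilon)^2\Pi(du)\sim\kappa_1\log(1/\varepsilon)$.

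Let $y_0$ be the value at time $t$ of the solution without noise. Then $X_t\in y_0+[0,\infty)^d$, and $|X_t-y_0|$ is at most $C$ times the sum of the jump sizes. With probability $\varepsilon^{\rho t+o(1)}$ no jump exceeds $\varepsilon$. The sum of the smaller jump sizes is independent of this event and has mean $O(\varepsilon\log(1/\varepsilon))$. Hence
$$\mathbb P(|X_t-y_0|\le r)\ge r^{\rho t+o(1)} .$$
A $C^k$ density that vanishes outside this orthant vanishes to order $k$ at $y_0$. The probability above would then be $o(r^{k+d})$. Hence $k+d\le\rho t$.

**(c)** Take $d=1$, $g=1$ and $X_0=0$. Put $z_0=2$ and $z_j=\exp(z_{j-1}^2)$. Write $z=z_{j-1}$. The marks of level $j\ge1$ form two atomless sets:

- $G_j$ has mass $z^3$. On it, $c=z^{-4}(1+x/z)$, $\bar c=z^{-4}$ and $q=z^{-5}$.
- $B_j$ has mass $z_j/z$. On it, $c=x/z_j$ and $\bar c=q=1/z_j$.

Level $j$ contributes $2/z$ to $\int\bar c\,d\mu$, so this integral is finite. Exhaust $E$ in the order $G_1,B_1,G_2,B_2,\dots$ by pieces of mass at most $1$. While $B_j\cup G_{j+1}$ is being added, $\mu(E_n)\ge z^3$ and $\log\int_{E_n}q^{-1}d\mu=O(z^2)$. Hence $\theta=0$.

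Fix $t>0$. With probability at least $e^{-Cz}$ there is no jump of level less than $j$ before time $t$. Condition on this event. The compensator of the $B_j$-jumps is the drift $x/z$. Let $N^j$ count the $G_j$-jumps, and consider
$$d\bar X_s=(1+\bar X_{s-}/z)(ds+z^{-4}dN^j_s),\qquad\bar X_0=0 .$$
Its solution is
$$\bar X_t=z\big(e^{t/z}(1+z^{-5})^{N_t^j}-1\big).$$

The equation for $X$ has two further terms. The compensated $B_j$-jumps form a martingale with $L^2$ norm $O(z_j^{-1/2})$. The higher levels have expected total variation $O(1/z_j)$. Gronwall's lemma gives $\mathbb E|X_t-\bar X_t|\le Cz_j^{-1/2}$.

With conditional probability at least $1/2$, both $N_t^j\le Cz^3$ and $|X_t-\bar X_t|\le Cz_j^{-1/2}$. Then $X_t$ lies in a deterministic union of $O(z^3)$ intervals, each of length $O(e^{-z^2/2})$, inside a bounded set that does not depend on $j$. This union has unconditional probability at least $e^{-Cz}/2$. Letting $j\to\infty$ shows that $X_t$ has no locally bounded density. ∎
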